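\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The possible numbers of edges of polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(f_0,f_1)$ of numbers of vertices and edges of $d$-polytopes with $f_0\le 2d+1$, in every dimension $d\ge4$, and also all pairs with $f_0\le 3d-9\sqrt d$. In the first range the answer is as follows. A $d$-polytope with $d+1+k$ vertices can have $t$ edges more than Gr\"unbaum's lower bound precisely when $t$ avoids all the intervals $(m-1)k<t<m(k-m)$, apart from the trivial restrictions and one sporadic example. In the second range, gaps of the same shape reappear on a smaller scale. Both results come from a stability theorem for Gr\"unbaum's bound: up to a sharp threshold of about $k^2/4$ additional edges, a polytope must have more than $k/2$ projectively parallel edges.
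\end{abstract}

\maketitle

\section{Introduction: Gr\"unbaum's problem}

A basic problem about convex polytopes is to decide how many edges they can have, given their dimension and their number of vertices. We write $d$ for the dimension of a polytope $P$, and $f_0$ and $f_1$ for its numbers of vertices and edges. Steinitz found the possible pairs $(f_0,f_1)$ for $d=3$, and Gr\"unbaum \cite[Section 10.4]{Gru} for $d=4$. The case $d=5$ was settled in \cite{KM,EXC}, and $d=6$ is treated in \cite{Kim,AA}. For general $d$, the published results consist of lower bounds and a few gaps. Our aim is to give the whole answer, in every dimension, for polytopes with up to $2d+1$ vertices, and in high dimensions for polytopes with up to nearly $3d$ vertices. Undefined terms are as in \cite{Gru,Zie}. We first introduce the parameters in which the answer is simplest.

The \emph{corank} of $P$ is $k=k(P)=f_0-d-1$. The \emph{excess degree} of a vertex $v$ is $\xi(v)=\deg v-d$, and $v$ is \emph{simple} if $\xi(v)=0$. Thus $v$ has exactly $k-\xi(v)$ non-neighbours. A \emph{missing edge} is a pair of nonadjacent vertices, and $\mu(P)$ denotes the number of these. Gr\"unbaum's lower bound for $f_1$ says that $\mu(P)\le k(k+1)$. Accordingly we define the \emph{surplus} of $P$ to be
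\[t=t(P)=k(k+1)-\mu(P).\]
The number of edges and the total excess degree $\xi(P)=2f_1-df_0$ are then given by
\begin{equation}\label{eq:xi}
f_1=\binom{f_0}{2}-k(k+1)+t,\qquad \xi(P)=k(d-k-1)+2t .
\end{equation}

Let $\Delta(a,b)$ denote the product of an $a$-simplex and a $b$-simplex. A \emph{multifold pyramid} over a polytope is obtained by forming a pyramid zero or more times. The following facts are immediate from the definitions and \eqref{eq:xi}.

\begin{rmk}\label{rmk:product}
A pyramid has the same corank and surplus as its base. The polytope $\Delta(a,b)$ has corank $k=ab$ and surplus $k(a-1)(b-1)/2$.
\end{rmk}

For a positive integer $m$, the \emph{$m$th gap of $k$} is the set of integers $t$ with
\[(m-1)k<t<m(k-m).\]
It is nonempty exactly when $k\ge m^2+2$, and it then has $k-m^2-1$ elements.

Here is a summary of the results. The first two items are due to Pineda-Villavicencio, Ugon and Yost \cite{LBT}, and are recorded for comparison.
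\begin{enumerate}[(i)]
\item Every polytope has $t\ge0$. For $k\ge1$, equality holds only for multifold pyramids over the simplicial prism $\Delta(1,k)$ \cite[Theorem 7]{LBT}.
\item If $3\le k\le d-1$ and $t>0$, then $t\ge\max\{2,k-2\}$.
\item Let $d\ge4$ and $1\le k\le d$. A $d$-polytope with $d+1+k$ vertices and surplus $t$ exists if and only if $0\le t\le k(k+1)$, $(k,t)\ne(d,0)$, and either $t$ lies in no gap of $k$ or $(k,t)=(4,2)$ (Theorem~\ref{thm:main}).
\item Let $f_0=2d+c$, where $2\le c\le d-9\sqrt d$. The possible surpluses below $\binom{k+1}2$ are numbers $j(k-j)+s$ with $j\ge c$ and $0\le s\le j^2$, where $s$ must avoid a shortened version of the gaps of $j$. This condition is also sufficient (Theorem~\ref{thm:more}).
\item If $m<k/2$ and $t<m(k-m)\le k(k-2)/4$, then $P$ has at least $k+2-m$ disjoint edges which are projectively parallel. The threshold $k(k-2)/4$ is sharp (Corollary~\ref{cor:pencil}).
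\end{enumerate}
As in \cite{LOW}, edges are \emph{projectively parallel} if their lines are all parallel or all pass through one point.

Item (i) is the case of edges in a conjecture of Gr\"unbaum, which Xue \cite{Xue} proved for faces of all dimensions. The minimum number of edges has since been found for $2d+1$ vertices \cite{LBT,PY}, for $2d+2$ vertices \cite{PUY22}, and for up to $3d-1$ vertices \cite{PW}. Items (iii) and (iv) determine, in their ranges, everything which lies above the minimum. In another direction, it is known that $\xi(P)$ never lies in $[1,d-3]$ \cite{EXC} or in $[d+3,2d-7]$ \cite{LOW}, whatever the value of $f_0$.

To illustrate (iii), here are the excluded positive values of $t$ for some small coranks. In general there are asymptotically $\frac23k^{3/2}$ of them.
\[
\begin{array}{c|c|c|c|c|c|c}
k&3&4&5&6&7&11\\ \hline
t&1&1&1\text{--}3&1\text{--}4,\ 7&1\text{--}5,\ 8,\ 9&1\text{--}9,\ 12\text{--}17,\ 23
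\end{array}
\]
The entry $(k,t)=(6,4)$ shows that no 7-polytope has 14 vertices and excess degree 8, as announced in \cite{LOW}. The entry $(6,7)$ shows that no 6-polytope has 13 vertices and 43 edges, and that no 7-polytope has 14 vertices and 56 edges. The former case was left open by Kim \cite{Kim}. Both pairs are stated to be realisable in \cite{AA}. However, the construction offered there for $(13,43)$ is a connected sum with the dual of the cyclic 6-polytope on eight vertices. That dual is $\Delta(3,3)$, which has no simplex facet along which the sum could be formed.

In \S2 we count the edges outside a facet. In \S3 we obtain an exact formula for the surplus by looking at a polytope from above and from below. These are combined in \S4 to prove (v) and all the nonexistence results. The examples are constructed in \S5, and (iii) and (iv) are deduced in \S6. Gr\"unbaum's problem for larger $f_0$ remains open; \S7 explains where our method stops.

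\section{Counting outside a facet}

Let $F$ be a facet of $P$, let $O$ be the set of vertices outside $F$, and put $r=|O|$. We say that $F$ \emph{misses} $r$ vertices; its corank is $k-r+1$. Define
\[\epsilon(F)=\sum_{v\in O}\xi(v)+(\text{the number of missing edges within }O).\]
The number of missing edges which meet $O$ is then $rk-\epsilon(F)$.

The next lemma is an exact form of the count which underlies the proofs of Gr\"unbaum's bound in \cite{LBT,Xue}.

\begin{lemma}\label{lem:facet}
If the facet $F$ misses $r$ vertices, then
\[t(P)=t(F)+(r-2)(k-r+1)+\epsilon(F).\]
\end{lemma}
\begin{proof}
We have $\mu(P)=\mu(F)+rk-\epsilon(F)$, and
\[k(k+1)-(k-r+1)(k-r+2)-rk=(r-2)(k-r+1).\qedhere\]
\end{proof}

With Remark~\ref{rmk:product} for the case $r=1$, this gives $t\ge0$ by induction on the dimension. To go further, we estimate $\epsilon(F)$ by means of a second facet.

\begin{lemma}\label{lem:two}
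Let $G$ be any facet of $P$, and suppose that exactly $y$ vertices of $O$ lie outside $G$. If $w\in O\cap G$, then $\xi(w)$ plus the number of non-neighbours of $w$ in $O\setminus G$ is at least $y-1$. Consequently
\[\epsilon(F)\ge(r-y)(y-1).\]
\end{lemma}
\begin{proof}
The vertex $w$ has at least $d-1$ neighbours in $G$, and so at most $\xi(w)+1$ outside $G$. This proves the first claim. Summing over the $r-y$ vertices of $O\cap G$ gives the second.
\end{proof}

\begin{lemma}\label{lem:eps}
Suppose that $P$ has at least $d+3$ facets, and that $F$ misses $r\ge3$ vertices. Then $\epsilon(F)\ge r-2$, and hence
\[t(P)\ge t(F)+(r-2)(k-r+2).\]
\end{lemma}
\begin{proof}
Assume that $\epsilon(F)\le r-3$. Every facet $G\ne F$ meets $O$, so $y\le r-1$ in Lemma~\ref{lem:two}. For $2\le y\le r-1$ we have $(r-y)(y-1)\ge r-2$. Therefore $G$ contains all the vertices of $O$ except possibly one.

Let $q$ be the number of simple vertices in $O$. If no two of them were adjacent, we would have $\epsilon(F)\ge r-q+\binom q2\ge r-1$. So $O$ contains two adjacent simple vertices. Exactly $d+1$ facets contain at least one of these two, and every facet other than $F$ does so. Thus $P$ has only $d+2$ facets, a contradiction.
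\end{proof}

These estimates are weak when $F$ is nearly a simplex. If every facet is nearly a simplex, we argue differently.

\begin{lemma}\label{lem:small}
If every facet of $P$ has corank at most $(k-3)/2$, then $t(P)\ge(k^2-1)/4$.
\end{lemma}
\begin{proof}
Choose a facet $F$ whose corank $\kappa$ is largest, so that $r=k+1-\kappa$. For each facet $G$ let $y(G)=|O\setminus G|$. We claim that
\begin{equation}\label{eq:small}
\epsilon(F)\ge\frac{(r-1)^2-(\kappa+1)^2}4 .
\end{equation}

Suppose first that $y(G)>(r+1)/2$ for every facet $G$. Apply the first part of Lemma~\ref{lem:two} to each $w\in O$, using any facet through $w$, and add the results. Each missing edge is counted at most twice, so $2\epsilon(F)\ge r(r-1)/2$, and \eqref{eq:small} follows.

Otherwise some facet has $y\le(r+1)/2$, while $y(F)=r$. Join these two by a sequence of facets in which consecutive members share a ridge. A facet has at most $d+\kappa$ vertices and a ridge has at least $d-1$, so $y$ changes by at most $\kappa+1$ at each step. Hence some facet in the sequence has $|y-(r+1)/2|\le(\kappa+1)/2$. For this facet, Lemma~\ref{lem:two} gives \eqref{eq:small}.

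Now Lemma~\ref{lem:facet} yields
\[t(P)\ge(k-1-\kappa)\kappa+\frac{(k-\kappa)^2-(\kappa+1)^2}4=\frac{k^2-1}4+\kappa\Big(\frac{k-3}2-\kappa\Big)\ge\frac{k^2-1}4.\qedhere\]
\end{proof}

\section{Directions}

Place $P$ in a hyperplane of $\R^{d+1}$ which avoids the origin, and let $C$ be the cone over $P$. A \emph{direction} for $P$ is a vector $o$ such that neither $o$ nor $-o$ lies in $C$. Call a vertex $x$
\begin{itemize}
\item \emph{low} if $x+\delta o\in C$ for some $\delta>0$,
\item \emph{high} if $x-\delta o\in C$ for some $\delta>0$,
\item \emph{level} if it is neither low nor high.
\end{itemize}
No vertex is both low and high, because it spans an extreme ray of $C$.

The cones $C+\R_{\ge0}\,o$ and $C-\R_{\ge0}\,o$ are pointed, so they are the cones over two $d$-polytopes, which we call $A$ and $B$ respectively. Each has one new vertex, which we denote by $o$ in both cases.

Since the line $\R o$ meets $C$ only at the origin, we may replace $P$ by a bounded section of $C$ parallel to $o$, and think of $o$ as pointing vertically upwards. The faces of $A$ not containing $o$ are then the lower faces of $P$, and the faces of $B$ not containing $o$ are the upper faces. We will use the following standard facts about lower and upper hulls.
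\begin{enumerate}[(a)]
\item The vertices of $A$ other than $o$ are the low and the level vertices. The vertices of $B$ other than $o$ are the high and the level vertices.
\item An edge of $P$ which is not vertical is a lower or an upper face. So the edges joining a low vertex to a high vertex are exactly the vertical ones. In particular, these edges are disjoint and projectively parallel.
\item The vertical projection of $P$ is the vertex figure of $o$ in both $A$ and $B$. Its vertices correspond bijectively to the vertical edges and the level vertices of $P$. In particular, every level vertex is adjacent to $o$ in $A$ and in $B$.
\end{enumerate}

Put $k_1=k(A)$ and $k_2=k(B)$. We call $j=k_1+k_2$ the \emph{defect} of the direction. By (c), the vertex $o$ has the same excess degree $k_0$ in $A$ and in $B$. Thus
\[0\le k_0\le\min\{k_1,k_2\}\le k_1k_2 .\]
We need three more numbers:
\begin{itemize}
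\item $z$, the number of level vertices;
\item $\mu_0$, the number of missing edges of $P$ which do not join a low vertex to a high vertex;
\item $\nu$, the number of pairs of level vertices which are nonadjacent in at least one of $A$ and $B$.
\end{itemize}

\begin{theorem}\label{thm:formula}
For every direction, with the notation above, the following hold.
\begin{enumerate}[(i)]
\item There are $k+1-k_1$ high vertices, $k+1-k_2$ low vertices, $z=j+d-1-k$ level vertices, and $k+1-j+k_0$ vertical edges.
\item $t(P)=jk-(k_1k_2-k_0)-\mu_0$.
\item $t(P)=j(k-j)+(k_1k_2-k_0)+t(A)+t(B)+\nu$.
\item A level vertex has at most $j$ non-neighbours in $P$.
\end{enumerate}
In particular, $j(k-j)\le t(P)\le jk$.
\end{theorem}
\begin{proof}
(i) The numbers of high and low vertices follow from (a), and $z$ is what remains. By (c) there are $d+k_0-z$ vertical edges.

(ii) By (b) and (i),
\[\mu(P)=(k+1-k_1)(k+1-k_2)-(k+1-j+k_0)+\mu_0=k(k+1)-jk+k_1k_2-k_0+\mu_0 .\]

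(iii) The vertex $o$ has $k_1-k_0$ non-neighbours in $A$. So $A$ has $k_1^2+k_0-t(A)$ missing edges which avoid $o$, and likewise $B$ has $k_2^2+k_0-t(B)$. By (b), a low vertex and a low or level vertex are adjacent in $P$ exactly when they are adjacent in $A$. The same holds for high vertices and $B$. Two level vertices are nonadjacent in $P$ exactly when they are nonadjacent in both $A$ and $B$. Therefore
\[\mu_0=k_1^2+k_2^2+2k_0-t(A)-t(B)-\nu ,\]
and we substitute this into (ii).

(iv) A non-neighbour in $P$ of a level vertex is also a non-neighbour in $A$ or in $B$. There are at most $k_1+k_2$ of those.
\end{proof}

The inequality $j(k-j)\le t\le jk$ is the source of all our gaps. It is informative only when $j$ is well below $k$, so we need ways of recognising and finding directions of small defect.

\begin{lemma}\label{lem:boot}
Let $m$ be an integer with $1\le m<k/2$, and suppose that $t(P)<m(k-m)$. If a direction satisfies either $j\le k-m$ or $\max\{k_1,k_2\}\le m$, then $j<m$.
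\end{lemma}
\begin{proof}
Assume that $j\ge m$ and $k_1\ge k_2$; then $k_1\ge1$. As $k_0\le k_2$, Theorem~\ref{thm:formula}(iii) gives
\[t(P)-m(k-m)\ge(j-m)(k-j-m)+k_2(k_1-1).\]
The right side is clearly nonnegative if $j\le k-m$. If $k_1\le m$, then $0\le j-m\le k_2$ and $k-j-m\ge m+1-j\ge1-k_1$, so it is nonnegative again. Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:find}
Let $F$ be a facet of $P$ which misses $r$ vertices.
\begin{enumerate}[(i)]
\item A direction for $F$ is also a direction for $P$. On passing from $F$ to $P$, each of $k_1$ and $k_2$ increases by at most $r-1$.
\item If $r=2$, then $P$ has a direction with defect at most $\epsilon(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The cone over $F$ is the intersection of $C$ with its linear span. Low and high vertices of $F$ remain low and high in $P$, and the corank increases by $r-1$. Apply Theorem~\ref{thm:formula}(i).

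(ii) The two vertices $u,w$ outside $F$ are adjacent, since the vertices outside a facet induce a connected graph. Rescale them so that a linear functional defining $F$ takes the value 1 on both, and put $o=u-w$. This is a direction, because $u$ and $w$ span distinct extreme rays. Clearly $w$ is low.

Let $x$ be a non-neighbour of $u$; then $x\in F$. The smallest face containing $x$ and $u$ contains $w$, since otherwise it would be a pyramid with apex $u$. Hence
\[x+u=\alpha u+\beta w+f,\]
where $\beta>0$ and $f$ is in the cone over $F$. Applying the functional gives $\alpha+\beta=1$. So $x+\beta o=f$, and $x$ is low.

There are thus at least $k+1-\xi(u)$ low vertices, that is, $k_2\le\xi(u)$. Symmetrically $k_1\le\xi(w)$.
\end{proof}

\section{Structure of polytopes with low surplus}

Call a pair of positive integers $(k,m)$ \emph{admissible} if $k>2m$ and at least one of the inequalities
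\[(k-2m)^2\ge2k,\qquad k\ge m^2+2\]
holds. The first is equivalent to $m(k-m)\le k(k-2)/4$. The second implies the first when $k\ge11$, and a check of smaller values shows that the only admissible pairs which fail the first inequality are
\begin{equation}\label{eq:list}
(3,1),\quad(4,1),\quad(5,1),\quad(6,2),\quad(7,2).
\end{equation}

\begin{theorem}\label{thm:structure}
Let $(k,m)$ be admissible, and let $P$ be a polytope with corank $k$ and $t(P)<m(k-m)$. Then $P$ has a direction with defect less than $m$, unless $(k,m)$ is $(4,1)$ or $(6,2)$ and $P$ is a multifold pyramid over $\Delta(2,k/2)$.
\end{theorem}
\begin{proof}
We use induction on the dimension, for all admissible pairs at once. By Remark~\ref{rmk:product} and Lemma~\ref{lem:find}(i), we may assume that $P$ is not a pyramid.

If $P$ has $d+2$ facets, it is $\Delta(a,b)$ for some $a\le b$ \cite[Section 6.1]{Gru}. If $a=1$, the direction of the segment has defect 0. If $a\ge2$, then $t(P)\ge k(k-2)/4$ by Remark~\ref{rmk:product}. So $(k,m)$ appears in \eqref{eq:list}, and $k=ab$ leaves only the two stated exceptions. From now on, assume that $P$ has at least $d+3$ facets.

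We will apply the inductive hypothesis to pairs $(k',m')$ of the form $(k-1,m-1)$ with $m\ge2$, or $(k-a-1,m-a)$ with $1\le a<m$. These satisfy $k'<k$ and $k'-2m'\ge k-2m$, so they inherit the first inequality in the definition of admissibility. From the pairs in \eqref{eq:list} we obtain only $(4,1)$, $(5,1)$ and $(6,1)$. Thus $(k',m')$ is always admissible. It is one of the two exceptional pairs only when $(k,m)=(6,2)$ and $a=1$.

Since $m(k-m)\le(k^2-1)/4$, Lemma~\ref{lem:small} gives a facet $F$ of corank greater than $(k-3)/2$, and so at least $m-1$. The number $r$ of vertices which it misses therefore satisfies $2\le r\le k-m+2$. There are three cases.

\emph{Case 1: $r=2$.} If $\epsilon(F)\le k-m$, then Lemmas~\ref{lem:find}(ii) and~\ref{lem:boot} give the required direction. Otherwise Lemma~\ref{lem:facet} shows that
\[t(F)<m(k-m)-(k-m)=(m-1)(k-m).\]
This forces $m\ge2$, and the inductive hypothesis applies to $F$ with the pair $(k-1,m-1)$. We obtain a direction for $F$ with defect at most $m-2$. In $P$ it has $k_1,k_2\le m$, so Lemma~\ref{lem:boot} applies.

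\emph{Case 2: $r=a+2$ with $1\le a<m$.} By Lemma~\ref{lem:eps},
\[t(F)<m(k-m)-a(k-a)=(m-a)(k-m-a)\le(m-a)(k-m-1).\]
So the inductive hypothesis applies to $F$ with the pair $(k-a-1,m-a)$. If it provides a direction with defect at most $m-a-1$, then in $P$ this direction has $k_1,k_2\le m$, and Lemma~\ref{lem:boot} applies again. The only alternative is that $(k,m)=(6,2)$, $r=3$, and $F$ is a multifold pyramid over $\Delta(2,2)$.

\emph{Case 3: $m\le r-2\le k-m$.} Lemma~\ref{lem:eps} gives $t(P)\ge m(k-m)$, so this case does not occur.

It remains to consider $(k,m)=(6,2)$. Suppose that $P$ has no direction with defect less than 2. The three cases apply to every facet which misses between 2 and 6 vertices. They show that each such facet misses exactly 3 vertices and is a multifold pyramid over $\Delta(2,2)$. Let $F$ be one of them, and let $O$ consist of the three vertices outside it.

Deleting the vertices of a triangle of $\Delta(2,2)$ from $F$ leaves a ridge $R$ of $P$, which is a multifold pyramid over a triangular prism. The other facet $G$ through $R$ misses this triangle and at most two vertices of $O$. Hence $G$ misses exactly 3 vertices, and is also a multifold pyramid over $\Delta(2,2)$. In particular, each vertex of $G$ has either 0 or 4 non-neighbours in $G$. Each of the six vertices of the prism has exactly two non-neighbours in $R$, and so it has two more in $O$.

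Varying the triangle, we see that all nine vertices of $\Delta(2,2)$ in $F$ have two non-neighbours in $O$. So at least $18=rk$ missing edges meet $O$, which means that $\epsilon(F)=0$. This contradicts Lemma~\ref{lem:eps}.
\end{proof}

Combining this with Theorem~\ref{thm:formula}(i) gives the stability theorem.

\begin{corollary}\label{cor:pencil}
Let $P$ have corank $k$, and let $m<k/2$ be a positive integer with $t(P)<m(k-m)\le k(k-2)/4$. Then $P$ has at least $k+2-m$ disjoint edges which are projectively parallel.
\end{corollary}

The threshold cannot be raised. For $b\ge2$, the polytope $\Delta(2,b)$ has $k=2b$ and $t=k(k-2)/4$. Any two disjoint coplanar edges in it are opposite sides of a quadrilateral face. So a family as in the corollary has at most $b+1=k/2+1$ members.

\begin{corollary}\label{cor:gaps}
The surplus of a polytope with corank $k$ lies in no gap of $k$, unless the polytope is a multifold pyramid over $\Delta(2,2)$.
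\end{corollary}
\begin{proof}
If $t$ lies in the $m$th gap, then $k\ge m^2+2$, so $(k,m)$ is admissible. A direction with defect $j<m$ would give $t\le jk\le(m-1)k$, which is false. Of the two exceptions in Theorem~\ref{thm:structure}, $\Delta(2,3)$ has $t=k=6$, which is in no gap.
\end{proof}

Theorem~\ref{thm:formula}(iii) contains the surpluses of $A$ and $B$, so these have gaps of their own. The term $\nu$ fills them when there are many level vertices, but only partly when there are few.

To make this precise, write $(z-1)^+=\max\{z-1,0\}$. Say that an integer $s$ is \emph{permitted} for $(j,z)$ if $0\le s\le j^2$, and either $(j,s)=(4,2)$ or no positive integer $i$ satisfies
\begin{equation}\label{eq:second}
(i-1)j+(z-1)^+<s<i(j-i).
\end{equation}

\begin{rmk}\label{rmk:permitted}
If $z\ge j-1$, then every integer $s$ with $0\le s\le j^2$ is permitted for $(j,z)$.
\end{rmk}

\begin{theorem}\label{thm:second}
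If $P$ has a direction with defect $j$ and $z$ level vertices, then $s=t(P)-j(k-j)$ is permitted for $(j,z)$.
\end{theorem}
\begin{proof}
We know that $0\le s\le j^2$. Suppose that $(j,s)\ne(4,2)$ and that \eqref{eq:second} holds. Then $j\ge i^2+2>2i$. Reversing the direction if necessary, we may assume that $k_1\ge k_2$, and so $k_1>i$. By Theorem~\ref{thm:formula}(iii), the inequality $s<i(j-i)$ reads
\begin{equation}\label{eq:AB}
t(A)+t(B)+\nu<k_0+(k_1-i)(i-k_2).
\end{equation}
Note that if $(j,i)=(6,2)$, then \eqref{eq:second} forces $s=7$ and $z\le1$, and hence $\nu=0$.

\emph{Case 1: $k_2\ge i$.} Here \eqref{eq:AB} shows that $k_0>0$. It also shows that $t(A)\le k_1-2$: if $k_2=i$ then $t(A)<k_0\le i<k_1$, and if $k_2>i$ then $t(A)\le k_0-2$.

By Corollary~\ref{cor:gaps} and \cite[Theorem 7]{LBT}, $A$ is a multifold pyramid over $\Delta(1,k_1)$ or $\Delta(2,2)$. Each of its vertices has excess degree 0 or $k_1$. Applying this to the vertex $o$, we get $k_0=k_1=k_2$.

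Put $p=k_1-i\ge1$. Then \eqref{eq:AB} gives $p(p-1)\le i-1$, and $j\ge i^2+2$ gives $(i-1)^2\le2p-1$. These force $p=1$ and $i\le2$. If $i=1$, then $j=4$ and $2\le s<3$, which we have excluded. If $i=2$, then $j=6$ and $7=s=6+t(A)+t(B)$. This is impossible, because no polytope of corank 3 has surplus 1.

\emph{Case 2: $k_2<i$.} Put $i'=i-k_2\ge1$. As $k_0\le i'k_2$, inequality \eqref{eq:AB} gives $t(A)<i'(k_1-i')$. Also $k_1\ge i^2+2-k_2\ge(i')^2+2$. So Theorem~\ref{thm:structure} applies to $A$ with the pair $(k_1,i')$.

Suppose that $A$ is one of the two exceptions. If $k_2\ge1$, then $k_1\ge(i'+1)^2+1$, which holds for neither of them. So $k_2=0$ and $s=t(A)+\nu$. For $\Delta(2,2)$ this gives $(j,s)=(4,2)$. For $\Delta(2,3)$ it gives $s=6$ rather than 7. Both are impossible.

Hence $A$ has a direction $o'$ with defect $j'<i'$. The vertex $o$ has $k_1-k_0\ge k_1-k_2>i'$ non-neighbours in $A$. By Theorem~\ref{thm:formula}(iv) it is not level for $o'$; say it is low. It then has at most one high neighbour.

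Let $Z$ be the set of vertices of $P$ which are level for $o$. Let $\nu_A$ and $\nu_B$ be the numbers of missing edges of $A$ and of $B$ within $Z$, so that $\nu\le\nu_A+\nu_B$. All the members of $Z$ are neighbours of $o$ in $A$. Therefore at most $(z-1)^+$ pairs in $Z$ consist of a low and a high vertex for $o'$. Theorem~\ref{thm:formula}(ii), applied to $A$ and $o'$, now gives
\[t(A)+\nu_A\le j'k_1+(z-1)^+ .\]
Since $B$ has $k_2^2+k_0-t(B)$ missing edges which avoid $o$, we also have
\[t(B)+\nu_B\le k_2^2+k_0 .\]
Adding these inequalities and using Theorem~\ref{thm:formula}(iii), we obtain
\[s\le k_2j+j'k_1+(z-1)^+\le(i-1)j+(z-1)^+,\]
contrary to \eqref{eq:second}.
\end{proof}

\section{Constructions}

Throughout this section $d\ge4$. By the theorem of Billera and Lee \cite{BL}, there is a simplicial $d$-polytope with $g_1=k$ and any prescribed value of $g_2$ between 0 and $\binom{k+1}2$. It has $\binom{k+1}2-g_2$ missing edges. Stacking a vertex on a simplicial polytope of corank $k-1$ creates a simple vertex and $k$ more missing edges. This proves the following.

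\begin{rmk}\label{rmk:simplicial}
Every surplus $t$ with $\binom{k+1}2\le t\le k(k+1)$ is attained by a simplicial $d$-polytope of corank $k$. If also $t\le k^2$, the polytope can be chosen to have a simple vertex.
\end{rmk}

For smaller surpluses we truncate simple vertices, as in \cite{KM,LBT}, but we allow the cutting hyperplane to pass through some of the neighbours.

\begin{lemma}\label{lem:cut}
Let $A$ be a $d$-polytope with corank $j$ and a simple vertex $v$. Let $Z$ be a set of $z<d$ neighbours of $v$ containing exactly $\nu$ missing edges. Cut off $v$ by a hyperplane which passes through $Z$ and through an interior point of each other edge at $v$. The resulting polytope $P$ has corank $k=j+d-1-z$ and surplus
\[t(P)=j(k-j)+t(A)+\nu .\]
Its $k-j+1$ new vertices are simple and lie in a simplex facet.
\end{lemma}
\begin{proof}
The piece removed is a simplex which contains no vertices of $A$ other than $v$ and those in $Z$. So the new facet is a simplex, and its $d-z=k-j+1$ new vertices are simple. The missing edges of $A$ survive, except for the $j$ at $v$ and the $\nu$ within $Z$. Each new vertex has $k$ non-neighbours, all of them old. Hence
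\[\mu(P)=j(j+1)-t(A)-j-\nu+(k-j+1)k ,\]
which is the stated formula.
\end{proof}

\begin{rmk}\label{rmk:ceil}
Suppose that $0\le t<\binom{k+1}2$ and that $t$ lies in no gap of $k$. Then $j=\lceil t/k\rceil$ satisfies $j<k$, $j\le k/2+1$ and $0\le t-j(k-j)\le j^2$.
\end{rmk}

\begin{lemma}\label{lem:build}
Let $j$ and $k$ be integers with $0\le j<\min\{k,d\}$, $j\le k/2+1$ and $z=j+d-1-k\ge0$. If $s$ is permitted for $(j,z)$, then there is a $d$-polytope with corank $k$ and surplus $j(k-j)+s$. It can be chosen to have a simple vertex lying in a simplex facet.
\end{lemma}
\begin{proof}
We use induction on $k$. Note that $z\le d-2$. By Lemma~\ref{lem:cut}, it suffices to find $A$, $v$ and $Z$ with $k(A)=j$, $|Z|=z$ and $t(A)+\nu=s$. If $j=0$, take $A$ to be a simplex. Otherwise there are three cases.

\emph{Case 1: $s$ lies in no gap of $j$.} We claim that there is a polytope $A$ with corank $j$, surplus $s$, and a simple vertex $v$ in a simplex facet. For $s\ge\binom{j+1}2$ this is Remark~\ref{rmk:simplicial}. For smaller $s$, put $j'=\lceil s/j\rceil$. Since $j'+d-1-j\ge j'$, Remarks~\ref{rmk:ceil} and~\ref{rmk:permitted} allow us to apply the inductive hypothesis with $(j',j)$ in place of $(j,k)$. Now choose $Z$ inside the simplex facet, so that $\nu=0$.

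\emph{Case 2: $s$ lies in a gap of $j$, and $s=ij+\nu$ with $1\le\nu\le z-1$ and $s<(i+1)(j-i-1)$.} Here $0\le i<j$ and $\nu<j-i$. By Remark~\ref{rmk:simplicial} there is a polytope $A'$ with corank $i$, surplus $i^2$, and a simple vertex $v'$. It has just $i$ missing edges, and they all contain $v'$.

Cut off $v'$ by a hyperplane through a set $Z'$ of $i+d-1-j$ of its neighbours. By Lemma~\ref{lem:cut} we obtain a polytope $A$ with corank $j$ and surplus $ij$. Let $v$ be one of its new vertices, lying on the edge $[v',x]$ say. The neighbours of $v$ are $x$, the other $j-i$ new vertices, and the members of $Z'$. The missing edges among these neighbours are precisely the $j-i$ pairs formed by $x$ and a new vertex.

Let $Z$ consist of $x$, together with $\nu$ of these new vertices and $z-1-\nu$ members of $Z'$. There are enough members of $Z'$, because
\[|Z'|-(z-1-\nu)=k+1+i+\nu-2j\ge0 .\]
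Then $Z$ contains exactly $\nu$ missing edges, as required.

\emph{Case 3: neither of the above.} Since $s$ is permitted, we have $(j,s)=(4,2)$ and $z\le2$. Take for $A$ a multifold pyramid over $\Delta(2,2)$, for $v$ a vertex of $\Delta(2,2)$, and for $Z$ a subset of the other two vertices of a triangle at $v$.
\end{proof}

\section{The possible numbers of edges}

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $1\le k\le d$, and let $t$ be an integer. There is a $d$-polytope with $d+1+k$ vertices and
\[\binom{d+1+k}2-k(k+1)+t\]
edges if and only if all the following conditions hold:
\begin{enumerate}[(i)]
\item $0\le t\le k(k+1)$;
\item $(k,t)\ne(d,0)$;
\item either $(k,t)=(4,2)$, or no positive integer $m$ satisfies $(m-1)k<t<m(k-m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (i) is necessary. If $(k,t)=(d,0)$, then \eqref{eq:xi} would make $\xi(P)$ negative, so (ii) is necessary. Corollary~\ref{cor:gaps} shows that (iii) is necessary.

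Conversely, the pair $(4,2)$ is realised by a multifold pyramid over $\Delta(2,2)$, and surpluses $t\ge\binom{k+1}2$ are covered by Remark~\ref{rmk:simplicial}. In the remaining cases put $j=\lceil t/k\rceil$ and $z=j+d-1-k$. Then $z\ge j-1$, and $z\ge0$ by (ii). Remarks~\ref{rmk:ceil} and~\ref{rmk:permitted} show that Lemma~\ref{lem:build} applies with $s=t-j(k-j)$.
\end{proof}

With $2d+c$ vertices, a direction of defect $j$ has only $j-c$ level vertices. Once $c\ge2$, these are too few to fill the gaps of $j$.

\begin{theorem}\label{thm:more}
Let $2\le c\le d-9\sqrt d$, and put $k=d+c-1$. There is a $d$-polytope with $2d+c$ vertices and surplus $t$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\binom{k+1}2\le t\le k(k+1)$;
\item $t=j(k-j)+s$ for some integers $j$ and $s$, where $c\le j\le k/2+1$ and $s$ is permitted for $(j,j-c)$.
\end{enumerate}
\end{theorem}
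\begin{proof}
The hypothesis gives $d>81$, $k\le2d-9\sqrt d$ and $k-2c\ge9\sqrt d-1$. Sufficiency follows from Remark~\ref{rmk:simplicial} and Lemma~\ref{lem:build}.

Let $m$ be the largest integer below $k/2$ with $(k-2m)^2\ge2k$. Then
\[k-2m-2<\sqrt{2k}\le2\sqrt d .\]
If a polytope has surplus $t<m(k-m)$, then Theorem~\ref{thm:structure} gives a direction with defect $j<m$. It has $j-c\ge0$ level vertices, and (ii) follows from Theorem~\ref{thm:second}.

To finish, we show that every integer $t$ with $m(k-m)\le t<\binom{k+1}2$ satisfies (ii). Put $h=\lfloor k/2\rfloor+1$ and $s_0=t-h(k-h)$. Then $s_0\le h^2$, and we are done if $s_0$ is permitted for $(h,h-c)$. Otherwise we claim that some integer $i$ with $0\le i\le\sqrt d$ satisfies
\begin{equation}\label{eq:between}
m(k+i-m)\le t<h(k+i-h).
\end{equation}
If $s_0<0$, take $i=0$. If $s_0\ge0$, then \eqref{eq:second} provides $i\ge1$ with $ih-c\le s_0<ih-i^2$. Thus $i^2<c$, and the right-hand inequality of \eqref{eq:between} holds. The left-hand one follows from
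\[h(k-h)-c\ge\frac{k^2}4-1-c\ge\frac{k(k-2)}4\ge m(k-m).\]

By \eqref{eq:between}, there is an integer $j$ with $m\le j<h$ and
\[j(k+i-j)\le t<(j+1)(k+i-j-1).\]
Write $t=j(k-j)+ij+\nu$. Then $0\le\nu\le k+i-2j-2<3\sqrt d$. On the other hand,
\[j-c-1>\frac k2-\sqrt d-2-c\ge\frac72\sqrt d-\frac52>3\sqrt d .\]
So with $z=j-c$ we have $0\le\nu\le z-1$, and also $i<j$. It follows that $s=ij+\nu$ is at most $j^2$. Moreover, for a positive integer $i'$ we have $s\ge i'(j-i')$ if $i'\le i$, and $s\le(i'-1)j+z-1$ if $i'>i$. Hence $s$ is permitted for $(j,z)$.
\end{proof}

For example, take $2d+3$ vertices, with $d$ large. The smallest possible surpluses are $3(d-1)+s$ with $0\le s\le9$ and $s\ne1$. The next are $4(d-2)+s$ with $0\le s\le16$ and $s\ne1$.

By duality, Theorems~\ref{thm:main} and~\ref{thm:more} also determine the possible numbers of ridges of $d$-polytopes with few facets.

\section{Beyond}

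The constant 9 in Theorem~\ref{thm:more} is not optimised, but our method cannot pass $3d$ vertices. Since $\xi(P)\ge0$, equation \eqref{eq:xi} gives $t\ge k(k+1-d)/2$. This is at least $k(k-2)/4$ as soon as $f_0\ge3d-3$, and from then on Corollary~\ref{cor:pencil} applies to no polytope. The simple polytope $\Delta(2,d-2)$ sits exactly on this boundary.

Polytopes with few edges and more vertices may resemble $\Delta(a,b)$ with $a\ge2$, rather than a prism. To treat them, one would need an analogue of Theorem~\ref{thm:formula} for facets which miss $a+1$ vertices. Any complete answer must also contain the list of vertex numbers of simple polytopes, which has gaps of its own up to order $d^{3/2}$ \cite{BjL}. We leave this open.

\begin{thebibliography}{99}
\bibitem{AA} K. Adiprasito and R. C. Avohou, \emph{A complete characterization of $(f_0,f_1)$-pairs of 6-polytopes}, arXiv:2012.14380.
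\bibitem{BL} L. J. Billera and C. W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A 31 (1981), 237--255.
\bibitem{BjL} A. Bj\"orner and S. Linusson, \emph{The number of faces of a simple polytope}, arXiv:math/9612218.
\bibitem{Gru} B. Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.
\bibitem{Kim} J. H. Kim, \emph{On the first two entries of the $f$-vectors of 6-polytopes}, Contrib. Discrete Math. 15 (2020), 90--101.
\bibitem{KM} T. Kusunoki and S. Murai, \emph{The numbers of edges of 5-polytopes with a given number of vertices}, Ann. Comb. 23 (2019), 89--101.
\bibitem{EXC} G. Pineda-Villavicencio, J. Ugon and D. Yost, \emph{The excess degree of a polytope}, SIAM J. Discrete Math. 32 (2018), 2011--2046.
\bibitem{LBT} G. Pineda-Villavicencio, J. Ugon and D. Yost, \emph{Lower bound theorems for general polytopes}, European J. Combin. 79 (2019), 27--45.
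\bibitem{PUY22} G. Pineda-Villavicencio, J. Ugon and D. Yost, \emph{Minimum number of edges of polytopes with $2d+2$ vertices}, arXiv:2005.06746.
\bibitem{PW} G. Pineda-Villavicencio and J. Wang, \emph{A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices}, arXiv:2512.07456.
\bibitem{LOW} G. Pineda-Villavicencio, J. Wang and D. Yost, \emph{Polytopes with low excess degree}, arXiv:2405.16838.
\bibitem{PY} G. Pineda-Villavicencio and D. Yost, \emph{A lower bound theorem for $d$-polytopes with $2d+1$ vertices}, arXiv:2102.12813.
\bibitem{Xue} L. Xue, \emph{A proof of Gr\"unbaum's lower bound conjecture for general polytopes}, Israel J. Math. 245 (2021), 991--1000.
\bibitem{Zie} G. M. Ziegler, \emph{Lectures on polytopes}, Springer, 1995.
\end{thebibliography}

\end{document}
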